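\documentclass[twoside]{amsart}
\usepackage{amssymb}
\usepackage{eucal}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\squad}{\mathbf{squad}}
\newcommand{\WCat}{\mathbf{WCat}}
\newcommand{\To}{\longrightarrow}
\newcommand{\into}{\rightarrowtail}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\we}{\stackrel{\sim}{\rightarrow}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ner}{Ner}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Sing}{Sing}
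\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title[The $1$-type of $K$-theory by naturality]
{The $1$-type of a Waldhausen $K$-theory spectrum by naturality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Muro and Tonks which presents
the $1$-type of the $K$-theory spectrum of a Waldhausen category by
generators and relations. All relations but one are read off from
cells, and the remaining one is forced by naturality with respect to
exact functors.
\end{abstract}
\maketitle

\section*{Introduction}

The group $K_0\CC$ of a Waldhausen category $\CC$ \cite{Wal} has a
familiar presentation in terms of objects, weak equivalences and
cofiber sequences. Muro and Tonks \cite{MT} used the same data to
present a stable quadratic module $\DD_*\CC$,
$$\xymatrix{&(\DD_0\CC)^{ab}\otimes(\DD_0\CC)^{ab}
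\ar[d]_{\br{\cdot,\cdot}}&&\\
K_1\CC\;\ar@{^{(}->}[r]&\DD_1\CC\ar[r]^\partial&
\DD_0\CC\ar@{->>}[r]&K_0\CC.}$$
Their main theorem says that $\DD_*\CC$ is naturally equivalent to the
standard algebraic model $\lambda_0K\CC$ for the $1$-type of the
spectrum $K\CC$. In particular the row above is exact.

This paper contains a simpler proof of that theorem. There are nine
families of relations in $\DD_*\CC$. Eight of them describe the cells
of dimension $\leq3$ in the space $\abs{wS.\CC}$. The ninth expresses
the bracket $\br{[A],[B]}$ in terms of the coproduct $A\vee B$. It is
the main difficulty, because the bracket of $\lambda_0K\CC$ comes from
the deloopings of $\abs{wS.\CC}$ and is not visible in its cells.

We show that this relation can be proved without computing any
bracket. Its failure in $\lambda_0K\CC$ is an element
$\delta(A,B)\in K_1\CC$ with two properties:
\begin{itemize}
\item It is \emph{natural} with respect to exact functors.
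\item It is \emph{normalized}, that is, $\delta(A,*)=0=\delta(*,B)$.
\end{itemize}
Any such family is zero. Indeed $\delta(A,B)$ is the image under
$\vee\colon\CC\times\CC\to\CC$ of
$$\delta((A,*),(*,B))\;\in\;K_1(\CC\times\CC)\;=\;K_1\CC\times K_1\CC,$$
and both coordinates of this element vanish.

Thus it suffices to compare crossed modules, with no multiplicative
structure. For this we use Whitehead's theorem on free crossed modules
\cite{Whi} and the basic properties of Kan's loop group \cite{Kan}. The
proof in \cite{MT} instead carries a monoid structure along a chain of
equivalences. It relies on the tensor product of crossed complexes, an
Eilenberg--Zilber--Cartier theorem for them, the crossed cobar
construction, a Reidemeister--Schreier computation and Curtis's
connectivity theorem. None of these is needed here.

The description of $K_0$ and $K_1$ by a universal categorical group goes
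back to Deligne \cite[Section 4]{Del} for exact categories. Versions
without the commutativity relation, which correspond to our Section
\ref{cells}, are studied in \cite[Section 2.3]{Wit} and \cite{MTW}.
Eriksson \cite[Theorem 2.4]{Eri} also argues with the cells of
$\abs{wS.\CC}$, but does not carry out the comparison with the symmetry
given by the deloopings. The theorem of \cite{MT} has been extended to
other $K$-theories in \cite{MTW} and \cite{Zak}. The vanishing of
$\delta$ is an argument of Eckmann--Hilton type \cite{EH}. Its use in
this problem appears to be new.

\section{The stable quadratic modules $\DD_*\CC$ and $\lambda_0K\CC$}
\label{defs}

This section recalls from \cite{MT} the definitions needed to state the
theorem. Groups are written additively, even if they are not abelian.
We put $[x,y]=-x-y+x+y$ and $\Gamma_3N=[[N,N],N]$.

\begin{defn}
A \emph{crossed module} $C_*$ is a homomorphism
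$\partial\colon C_1\to C_0$ with a right action of $C_0$ on the group
$C_1$ such that, for $m,m'\in C_1$ and $x\in C_0$,
$$\partial(m^x)=-x+\partial m+x,\qquad m^{\partial m'}=-m'+m+m'.$$
A \emph{stable quadratic module} \cite[IV.C]{Bau} is a pair of
homomorphisms $\partial\colon C_1\to C_0$ and
$\br{\cdot,\cdot}\colon C_0^{ab}\otimes C_0^{ab}\to C_1$ such that
$$\partial\br{x,y}=[y,x],\qquad\br{\partial m,\partial m'}=[m',m],\qquad
\br{x,y}+\br{y,x}=0.$$
In both cases a morphism is a pair of homomorphisms preserving the
structure. It is a \emph{weak equivalence} if it is bijective on
$\pi_0C_*=\Coker\partial$ and $\pi_1C_*=\Ker\partial$. We write $\squad$
for the category of stable quadratic modules and $\Ho\squad$ for its
localization at the weak equivalences.
\end{defn}

In a stable quadratic module $\pi_0$ is abelian, and brackets are
central, since $[m,\br{x,y}]=\br{[y,x],\partial m}=0$. It follows from
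the axioms that the formula
\begin{equation}\label{action}
m^x=m+\br{x,\partial m}
\end{equation}
makes it a crossed module. This structure will always be understood.

Crossed modules and stable quadratic modules are both defined by
operations and equations, so they can be specified by presentations,
with the usual universal property. Let $\WCat$ be the category of small
Waldhausen categories and exact functors. Exact functors preserve the
distinguished zero object $*$.

\begin{defn}\label{D}
The stable quadratic module $\DD_*\CC$ has a generator $[A]$ of degree
$0$ for each object of $\CC$, and generators $[A\we A']$ and
$[A\into B\onto B/A]$ of degree $1$ for each weak equivalence and each
cofiber sequence. The relations are these.
\begin{enumerate}
\item $\partial[A\we A']=-[A']+[A]$.
\item $\partial[A\into B\onto B/A]=-[B]+[B/A]+[A]$.
\item $[*]=0$.
\item $[1_A\colon A\we A]=0$.
\item $[A\stackrel{1}{\into}A\onto *]=0=[*\into A\stackrel{1}{\onto}A]$.
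\item $[A\we C]=[B\we C]+[A\we B]$ for each composite $A\we B\we C$.
\item For each weak equivalence from a cofiber sequence
$A\into B\onto B/A$ to a cofiber sequence $A'\into B'\onto B'/A'$,
\begin{multline*}
[A\we A']+[B/A\we B'/A']^{[A]}\\
=-[A'\into B'\onto B'/A']+[B\we B']+[A\into B\onto B/A].
\end{multline*}
\item For each pair of cofibrations $A\into B\into C$ with chosen
quotients,
\begin{multline*}
[B\into C\onto C/B]+[A\into B\onto B/A]\\
=[A\into C\onto C/A]+[B/A\into C/A\onto C/B]^{[A]}.
\end{multline*}
\item For each coproduct $A\vee B$, with its inclusions and projections,
$$\br{[A],[B]}=-[B\into A\vee B\onto A]+[A\into A\vee B\onto B].$$
\end{enumerate}
\end{defn}

Expanding the actions in (7) and (8) by \eqref{action} gives the form in
which these relations appear in \cite{MT}. Exact functors act on the
generators, so we have a functor $\DD_*\colon\WCat\to\squad$.

We turn to $\lambda_0$. Let $Y$ be a Kan complex which is $2$-reduced,
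i.e.\ has a single simplex in each dimension $\leq2$. Its \emph{loop
group} $G$ has in dimension $n$ generators $\tau y$, $y\in Y_{n+1}$, and
relations $\tau s_0y=0$, $y\in Y_n$. The simplicial operators are
$$d_0\tau y=-\tau d_0y+\tau d_1y,\qquad
d_i\tau y=\tau d_{i+1}y\;\;(i>0),\qquad s_i\tau y=\tau s_{i+1}y.$$
The groups $\pi_nG$ are the homology groups of the Moore complex
$\NN_nG=\bigcap_{i>0}\Ker d_i$, with differential $d_0$. Kan's theorem
says that $\tau$, applied to simplices with trivial faces, induces
isomorphisms
\begin{equation}\label{kan}
\pi_{n+1}Y\cong\pi_nG,
\end{equation}
see \cite{Kan} or \cite[\S26]{May}. Let $\mu_3G$ be the crossed module
$$\partial=d_0\colon\; M=\NN_3G/d_0\NN_4G\To N=G_2,\qquad
m^x=-s_0x+m+s_0x.$$
By \cite{Con}, the elements $\br{x,y}=[s_1x,s_0y]+[s_0y,s_0x]$ of $M$,
for $x,y\in N$, make it a \emph{stable crossed module}. This means that
\eqref{action} holds and that
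$$\partial\br{x,y}=[y,x],\qquad \br{x,y}+\br{y,x}=0,\qquad
\br{x,y+z}=\br{x,y}^z+\br{x,z}.$$
Let $P\subset M$ be the normal subgroup generated by the elements
$\br{x,c}$ with $x\in N$ and $c\in[N,N]$. Modulo $P$ the action on
brackets is trivial, by \eqref{action}, so brackets become central and
bilinear. Hence
$$\Lambda_*Y=(M/P\To N/\Gamma_3N)$$
is a stable quadratic module, functorial in $Y$. It is denoted by
$\phi\mu_3G(Y)$ in \cite{MT}.

\begin{defn}\label{lambda}
For a connective spectrum $E$ one sets $\lambda_0E=\Lambda_*Y$, where
$Y$ is a $2$-reduced Kan complex modelling the third space of an
$\Omega$-spectrum equivalent to $E$.
\end{defn}

As a functor to $\Ho\squad$, $\lambda_0$ does not depend on the choices
of $Y$, up to natural isomorphism. We will see this again in Section
\ref{proof}.

We need only the following facts about the spectrum $K\CC$. Its spaces
$(K\CC)_n$, $n\geq1$, are $(n-1)$-connected and functorial in $\CC$, the
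first one is
$$(K\CC)_1=\abs{wS.\CC}=\abs{\Diag\Ner wS.\CC},$$
and the structure maps $(K\CC)_n\to\Omega(K\CC)_{n+1}$ are natural weak
equivalences. This is so whether one deloops by iterating $S.$
\cite[1.3 and 1.5]{Wal} or, as in \cite{MT}, by Segal's machine
\cite{Seg}.

\begin{thm}[{\cite[Theorem 1.7]{MT}}]\label{main}
There is an isomorphism
$$\DD_*\CC\stackrel{\cong}{\To}\lambda_0K\CC$$
in $\Ho\squad$, natural in the Waldhausen category $\CC$.
\end{thm}

The proof is completed in Section \ref{proof}. For a functorial choice
of $Y$ it gives a weak equivalence which is already natural in $\squad$.

\section{The crossed module of the space $\abs{wS.\CC}$}\label{cells}

A $CW$-complex $W$ with one vertex has a \emph{fundamental crossed
module}
$$\Pi_*W=\bigl(\partial\colon\pi_2(W,W^1)\To\pi_1W^1\bigr).$$
Our convention is that the path $x+y$ is $y$ followed by $x$. The
construction is functorial for pointed maps preserving $1$-skeleta.
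Since $\pi_2W^1=0$, we have natural isomorphisms
\begin{equation}\label{pi}
\pi_i\Pi_*W\cong\pi_{i+1}W,\qquad i=0,1.
\end{equation}
The group $\pi_1W^1$ is free on the $1$-cells, and Whitehead's theorem
\cite[\S16]{Whi} states that $\pi_2(W^2,W^1)\to\pi_1W^1$ is the free
crossed module on the $2$-cells. By the exact sequence of the triple
$(W,W^2,W^1)$, one obtains $\Pi_*W$ from it by killing the attaching
maps of the $3$-cells.

The next lemma is the homotopy addition lemma for prisms; compare the
presentation of the total crossed complex in \cite[Section 4]{MT}. We
write $d_i$ for the horizontal faces of a bisimplicial set and $d_i^v$
for the vertical ones.

\begin{lem}\label{hal}
Let $X$ be a bisimplicial set such that each $X_{0,n}$ is a point. The
crossed module $\Pi_*\abs{X}$ is generated by $X_{1,0}$ in degree $0$
and by $X_{1,1}$ and $X_{2,0}$ in degree $1$. The defining relations say
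that degenerate generators are zero and that
\begin{align*}
\partial x&=-d_0^vx+d_1^vx,&x&\in X_{1,1},\\
\partial x&=-d_1x+d_0x+d_2x,&x&\in X_{2,0},\\
d_1^vx&=d_0^vx+d_2^vx,&x&\in X_{1,2},\\
d_2x+(d_0x)^a&=-d_0^vx+d_1x+d_1^vx,&x&\in X_{2,1},\\
d_1x+d_3x&=d_2x+(d_0x)^a,&x&\in X_{3,0}.
\end{align*}
Here $a\in X_{1,0}$ is the edge of $x$ from the vertex $(0,0)$ to the
vertex $(1,0)$.
\end{lem}

\begin{proof}
Each $x\in X_{m,n}$ gives a map $\Delta^m\times\Delta^n\to\abs X$. The
nondegenerate ones are the cells of $\abs X$, and the degenerate ones
land in the $(m+n-1)$-skeleton. Let $m\geq1$ and $m+n\leq3$. The map
factors through the ball obtained by collapsing each
$\{i\}\times\Delta^n$ to a separate vertex $i$, and we base this ball at
the vertex $0$. For $m+n=2$ it is a bigon or a triangle, which we orient
so that the first two relations hold.

For $m+n=3$ let $S$ be the boundary sphere of the ball and $L$ its
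$1$-skeleton. Denote by $e_{ij},e_{ij}',e_{ij}''$ the edges from $i$ to
$j$ lying over the successive vertices of $\Delta^n$. In each of the
last three relations the two sides define elements of $\pi_2(S,L)$. By
the first two formulas they have the same boundary, namely
$$-e_{01}''+e_{01},\qquad -e_{01}'-e_{12}'+e_{12}+e_{01},\qquad
-e_{03}+e_{23}+e_{12}+e_{01},$$
respectively. Their difference therefore lies in
$\pi_2S=H_2S\cong\mathbb Z$. It is a generator, because each $2$-cell of
$S$ occurs in it exactly once, and so has coefficient $\pm1$ in
$H_2(S,L)$. Thus the relation says precisely that the map
$S\to\abs X^2$ is killed.
\end{proof}

For $X=\Ner wS.\CC$ we write $\Pi_*\CC=\Pi_*\abs X$. Recall that there is
a natural homeomorphism $\abs X\cong\abs{\Diag X}$, so
$\pi_i\Pi_*\CC=K_i\CC$ for $i=0,1$. The sets $X_{1,0}$, $X_{1,1}$ and
$X_{2,0}$ consist of the objects, weak equivalences and cofiber
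sequences of $\CC$, and their degenerate elements are listed in
(3)--(5). The sets $X_{1,2}$, $X_{2,1}$ and $X_{3,0}$ consist of the
diagrams in (6), (7) and (8). Lemma \ref{hal} therefore says that
$\Pi_*\CC$ is presented, as a crossed module, by the generators of
Definition \ref{D} and relations (1)--(8).

The right-hand side of (9) defines an element
$$\eps(A,B)=-[B\into A\vee B\onto A]+[A\into A\vee B\onto B]
\;\in\;\Pi_1\CC.$$
It does not depend on the choice of coproduct. Indeed, if $j$ is the
canonical isomorphism to another coproduct, then by (4) and (7) changing
the coproduct adds $[j]$ on the left to the classes of both cofiber
sequences, and these terms cancel. Comparing the presentations of
$\Pi_*\CC$ and $\DD_*\CC$ we obtain the following.

\begin{cor}\label{univ}
There is a natural morphism of crossed modules
$u\colon\Pi_*\CC\to\DD_*\CC$ which is the identity on generators. Let
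$C_*$ be a stable quadratic module and $h\colon\Pi_*\CC\to C_*$ a
morphism of crossed modules such that
$$h\eps(A,B)=\br{h[A],h[B]}\qquad\text{for all }A,B.$$
Then $h=\bar hu$ for a unique morphism $\bar h\colon\DD_*\CC\to C_*$ in
$\squad$.
\end{cor}

\section{Exact functors and the bracket}\label{bracket}

Throughout this section $Q_*\colon\WCat\to\squad$ is any functor
equipped with a natural weak equivalence of \emph{crossed modules}
$$f\colon\Pi_*\CC\To Q_*\CC.$$
Nothing further is assumed about its bracket.

\begin{lem}\label{key}
We have $f\eps(A,B)=\br{f[A],f[B]}$ for all objects $A,B$ of $\CC$.
\end{lem}

\begin{proof}
Relation (2) gives
\begin{equation}\label{deps}
\partial\eps(A,B)=-[B]-[A]+[B]+[A].
\end{equation}
Hence the element
$$\delta(A,B)=f\eps(A,B)-\br{f[A],f[B]}$$
lies in $\pi_1Q_*\CC$, which $f$ identifies naturally with $K_1\CC$. An
exact functor $\Phi$ preserves coproducts, so
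$\Phi_*\delta(A,B)=\delta(\Phi A,\Phi B)$. Choose coproducts in $\CC$
with $A\vee*=A=*\vee A$. Then (3) and (5) show that
$\delta(A,*)=0=\delta(*,B)$.

The functor $\Diag\Ner wS.$ preserves products, so the two projections
induce an isomorphism $K_1(\CC\times\CC)\cong K_1\CC\times K_1\CC$. It
takes $\delta((A,*),(*,B))$ to $(\delta(A,*),\delta(*,B))=(0,0)$. The
functor $\vee\colon\CC\times\CC\to\CC$ is exact: it preserves $*$ and
pushouts, it preserves cofibrations by cobase change and composition,
and it preserves weak equivalences by the gluing axiom. Therefore
\[\delta(A,B)=\vee_*\,\delta((A,*),(*,B))=0.\qedhere\]
\end{proof}

\begin{thm}\label{recog}
There is a unique morphism $g\colon\DD_*\CC\to Q_*\CC$ in $\squad$ with
$gu=f$. It is a natural weak equivalence.
\end{thm}

\begin{proof}
Existence and uniqueness follow from Corollary \ref{univ} and Lemma
\ref{key}, and naturality follows from uniqueness. Since $gu$ is a weak
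equivalence, it is enough to prove that $u$ is surjective on $\pi_0$ and
$\pi_1$.

The image of $u$ contains the generators of $\DD_*\CC$, and it is closed
under brackets by (9) and bilinearity. So $u$ is surjective in both
degrees, and in particular on $\pi_0$. Put $F=\Pi_0\CC$. We claim that
\begin{equation}\label{incl}
\Ker u_0\;\subset\;\Gamma_3F\;\subset\;\partial(\Ker u_1).
\end{equation}

Let $p\colon F\to F/\Gamma_3F$ be the projection. The identity map of
$F/\Gamma_3F$ is a stable quadratic module with bracket
$\br{x,y}=[y,x]$, and $(p\partial,p)$ is a morphism of crossed modules
from $\Pi_*\CC$ to it. By \eqref{deps} and Corollary \ref{univ} this
morphism factors through $u$, which proves the first inclusion.

Now let $c\in[F,F]$ and $x\in F$. As $\pi_0\Pi_*\CC\cong\pi_0Q_*\CC$ is
abelian, $c=\partial m$ for some $m\in\Pi_1\CC$. We have
$$\partial(-m+m^x)=[c,x],\qquad u(-m+m^x)=\br{ux,uc}=0,$$
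because brackets vanish on commutators. The elements $[c,x]$ generate
$\Gamma_3F$, so the second inclusion holds.

Finally, write an element of $\pi_1\DD_*\CC$ as $u(m)$. Then
$\partial m\in\Ker u_0$, so by \eqref{incl} there is $k\in\Ker u_1$ with
$\partial k=\partial m$. The element $m-k$ is a preimage in
$\pi_1\Pi_*\CC$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

It remains to identify the crossed module underlying $\Lambda_*Y$, for a
$2$-reduced Kan complex $Y$. This does not involve $K$-theory. We keep
the notation $G$, $M$, $N$, $P$ of Section \ref{defs}.

As in \cite{MT}, we shift dimensions by means of Moore's loop complex
\cite[\S23]{May}, formed with the last face. Applied twice to $Y$ it
gives the reduced Kan complex
$$Z=\Omega^2Y,\qquad Z_n=\{y\in Y_{n+2}\mid d_{n+1}y=d_{n+2}y=*\},$$
whose operators are restricted from $Y$. It is a model of the double
loop space of $\abs Y$, and $\pi_nZ=\pi_{n+2}Y$ with the same
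representing simplices. The same formula applied to $G$ defines a
simplicial group $H$ with $\NN_nH=\NN_{n+2}G$. Thus
$$N=H_0,\qquad M=\NN_1H/d_0\NN_2H,\qquad \tau(Z_{n+1})\subset H_n.$$

The following is a form of the classical comparison between fundamental
crossed modules and loop groups.

\begin{lem}\label{loop}
There is a natural isomorphism of crossed modules
$\Pi_*\abs Z\cong\mu_3G$.
\end{lem}

\begin{proof}
If $v\in H_2$ and $d_2v=0$ then $v-s_0d_1v\in\NN_2H$. Applying $d_0$ we
get
\begin{equation}\label{htpy}
d_0v=d_1v\quad\text{in }M.
\end{equation}
For $h\in H_1$ let $\theta(h)\in M$ be the class of $-h+s_0d_1h$. Then
$\theta s_0=0$ and, for $h,k\in H_1$ and $w\in H_2$,
\begin{align*}
\partial\theta(h)&=-d_0h+d_1h,\tag{a}\\
\theta(h+k)&=\theta(k)+\theta(h)^{d_1k},\tag{b}\\
\theta(d_0w)&=\theta(d_1w)-\theta(d_2w).\tag{c}
\end{align*}
Here (a) and (b) are immediate, and (c) is \eqref{htpy} for
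$v=-w+s_1d_2w$.

Regard $Z$ as a vertically constant bisimplicial set. By Lemma
\ref{hal}, $\Pi_*\abs Z$ is generated by $Z_1$ and $Z_2$, subject to the
vanishing of degenerate simplices and to the second and fifth displayed
relations. Send $z\in Z_1$ to $\tau z$ and $z\in Z_2$ to
$\theta(\tau z)$. Degenerate simplices go to zero, and the second
relation is preserved by (a).

For the fifth, let $z\in Z_3$, and put $w=\tau z$, $a=d_2d_3z$,
$b=d_1d_0w=d_0d_2w$ and $z_i=\theta(\tau d_iz)$. We have
$\tau d_1z=\tau d_0z+d_0w$, so (b) and (c) give $z_1=z_2-z_3+z_0^b$.
Moreover $\partial z_3=-b+\tau a$ by (a). Hence
$$z_1+z_3=z_2+(-z_3+z_0^b+z_3)=z_2+z_0^{b+\partial z_3}
=z_2+z_0^{\tau a},$$
as required.

We have defined a natural morphism $\Pi_*\abs Z\to\mu_3G$. It is
bijective in degree $0$, where both groups are free on the nondegenerate
elements of $Z_1=Y_3$. On $\pi_0$ and $\pi_1$ it induces the maps
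$\pi_3Y\to\pi_2G$ and $\pi_4Y\to\pi_3G$ given by $\tau$ and $-\tau$,
which are bijective by \eqref{kan}. So it is also bijective in degree
$1$.
\end{proof}

\begin{rem}
Since conventions vary, we note that \eqref{htpy} also checks that the
action and the bracket of $\mu_3G$ are related by \eqref{action}. Let
$x\in N$ and $m\in\NN_3G$. Taking $v=[s_1s_1x,s_0m]$ shows that
$[s_1x,m]=0$ in $M$. Taking $v=[s_0s_1x,s_1m]+[s_1m,s_0s_0x]$ then gives
$\br{x,\partial m}=[m,s_0x]=-m+m^x$.
\end{rem}

The next fact is deduced in \cite{MT} from Curtis's theorem \cite{Cur},
compare \cite[IV.B]{Bau}. We prove it by mapping a torus to $\abs Z$.

\begin{lem}\label{torus}
The projection $\mu_3G\to\Lambda_*Y$ is a weak equivalence of crossed
modules.
\end{lem}

\begin{proof}
The projection preserves actions by \eqref{action}. It suffices to show
that $\partial$ maps $P$ isomorphically onto $\Gamma_3N$.

The $CW$-complex $\abs Z$ has the homotopy type of a loop space. By
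homotopy extension it admits a multiplication for which the vertex is a
strict unit. Its $1$-skeleton is a wedge of circles. Let $R$ be the
union of the finite products of these circles, with the product cell
structure. Order the circles, and map each finite product to $\abs Z$ by
multiplying the coordinates in that order, bracketing from the left.
These maps are compatible because the unit is strict. They define a map
$R\to\abs Z$ which is the identity on $1$-skeleta.

Since $\pi_1R=N^{ab}$ and $\pi_2R=0$, the crossed module $\Pi_*R$ is the
inclusion $[N,N]\subset N$. The morphism
$\Pi_*R\to\Pi_*\abs Z\cong\mu_3G$ is therefore an $N$-equivariant
homomorphism $s\colon[N,N]\to M$ with $\partial s(c)=c$. By
\eqref{action},
$$\br{x,c}=\br{x,\partial s(c)}=-s(c)+s(c)^x=s[c,x],\qquad
x\in N,\;c\in[N,N].$$
These elements generate the subgroup $s(\Gamma_3N)$, which is
$N$-invariant and hence normal in $M$. Thus $P=s(\Gamma_3N)$, and
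$\partial\colon P\to\Gamma_3N$ is inverse to $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For a pointed $r$-connected space $T$, let $\Sing_rT$ consist of the
singular simplices which send the $r$-skeleton to the base point. This
is a Kan complex, and its inclusion in $\Sing T$ is a weak equivalence
\cite[\S8]{May}.

By \eqref{pi} and Lemmas \ref{loop} and \ref{torus}, $\Lambda_*$
preserves weak equivalences. Hence $\Lambda_*\Sing_2$ descends to the
homotopy category of pointed $2$-connected spaces, and
$\Lambda_*Y\to\Lambda_*\Sing_2\abs Y$ is a natural weak equivalence. So
all choices in Definition \ref{lambda} give naturally isomorphic
functors, and we may take
$$\lambda_0K\CC=\Lambda_*Y,\qquad Y=\Sing_2T,\qquad T=(K\CC)_3.$$
This is a functor $\WCat\to\squad$.

Collapsing the last face and the last vertex of $\Delta^{n+1}$ to one
point gives $\Delta^n_+\wedge S^1$, compatibly with the simplicial
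operators. Using this twice, we identify the singular $n$-simplices of
$\Omega^2T$ with the maps $\Delta^{n+2}\to T$ which are trivial on the
last two faces and on the edge $\{n+1,n+2\}$. The $i$-th vertex of such
a simplex is its restriction to the triangle $\{i,n+1,n+2\}$, and every
other triangle lies in one of the last two faces. Therefore
$$Z=\Omega^2Y=\Sing_0\Omega^2T.$$

Let $X=\Ner wS.\CC$. The structure maps of $K\CC$ give a natural weak
equivalence $\abs{\Diag X}\to\Omega^2T$. Since $\Diag X$ is reduced, its
adjoint is a natural weak equivalence $\Diag X\to Z$. The resulting map
$\abs X\cong\abs{\Diag X}\to\abs Z$ preserves $1$-skeleta, because the
$1$-skeleton of $\abs X$ is that of the simplicial subset
$X_{*,0}\subset\Diag X$. By \eqref{pi} and Lemmas \ref{loop} and
\ref{torus}, the composite
$$f\colon\;\Pi_*\CC\To\Pi_*\abs Z\cong\mu_3G\To\Lambda_*Y=\lambda_0K\CC$$
is a natural weak equivalence of crossed modules. Theorem \ref{recog}
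turns it into a natural weak equivalence $\DD_*\CC\to\lambda_0K\CC$ of
stable quadratic modules.
\end{proof}

\end{document}
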